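\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bE}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\bD}{\mathbb D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\ONE}{\mathbf 1}
\newcommand{\size}{\operatorname{size}}
\newcommand{\cost}{\operatorname{cost}}

\begin{document}

\title[Exact rates of density estimation on doubling spaces]
{Exact minimax and adaptive rates of density estimation on compact doubling spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to constant factors, the minimax $L^p$-risk of estimating a bounded density from a Besov ball on any compact doubling space with a Gaussian heat kernel. Ahlfors regularity is not assumed, and the rate is expressed through the distribution of the volumes of balls. We also determine the best rate available when the smoothness is unknown, and construct a kernel estimator that attains it. On Ahlfors regular spaces the two rates coincide, and the extra logarithms in the known bounds disappear. On the weighted ball there are three regimes instead of the usual two. On the weighted interval adaptation can cost a power of $\log n$ even for finite $p$.
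\end{abstract}

\maketitle

\section{Introduction}

Directions, rotations and points of a weighted ball or simplex are observations whose sample space has a geometry of its own. Cleanthous, Georgiadis, Kerkyacharian, Petrushev and Picard \cite{CGKPP} treated density estimation on all such spaces at once, by working on a doubling metric measure space with a Gaussian heat kernel. They proved two upper bounds for the $L^p$-risk over Besov balls $B^s_{r\tau}$. For $r=p<\infty$, kernel estimators converge at the rate $n^{-s/(2s+d)}$, where $d$ is the doubling dimension. If the space is compact and Ahlfors regular and $s>d/r$, wavelet thresholding adapts to the smoothness and attains the Euclidean rates up to powers of $\log n$. They observed that without Ahlfors regularity the dimension may vary from place to place, and left open whether their bounds are then optimal.

We settle this question for bounded densities on compact spaces. Our results hold for all $s>0$, $1\le r\le\infty$, $0<\tau\le\infty$ and $1\le p<\infty$, and also for $p=\infty$ when $s>d/r$. The \emph{main contributions} are the following.

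$(a)$ On every such space the minimax risk is equivalent to a quantity $\varphi_n$ computed from the volumes of balls (Theorem~\ref{thm:minimax}). There is no logarithmic gap, even in critical cases.

$(b)$ One kernel estimator, independent of $s,r,\tau,p$, attains a rate $\psi_n$ with $\varphi_n\le\psi_n\lesssim\varphi_n\sqrt{\log n}$, and no adaptive estimator does better (Theorems~\ref{thm:adaptive} and~\ref{thm:price}).

$(c)$ On Ahlfors regular spaces $\psi_n\sim\varphi_n$. This removes the extra logarithms from the thresholding theorem of \cite{CGKPP}, and for finite $p$ it replaces the condition $s>d/r$ by boundedness of the density (Corollary~\ref{cor:ahlfors}).

$(d)$ On the weighted ball and interval the rate $n^{-s/(2s+d)}$ is in general not optimal. We find the true rates, and show that adaptation is free on the ball but not on the interval (Corollary~\ref{cor:ball}).

We now compare these results with earlier work. The regular and sparse rates for Euclidean densities go back to \cite{DJKP}, and were carried over to the sphere, up to logarithms, in \cite{BKMP}. For adaptation on the interval without superfluous logarithms see \cite{Ju}, and for low smoothness see \cite{Sa}. Further oracle inequalities and upper bounds in the general setting are given in \cite{CGP}. Rates governed by local volumes are known in regression with inhomogeneous design \cite{Ga,APS}, and have recently been obtained for pointwise density estimation on singular Euclidean domains \cite{BK}. Three rate zones on the ball were found in \cite{KLP} for Radon inversion in white noise. We know of no earlier matching bounds on general doubling spaces.

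Several of our tools are borrowed. Minimum distance estimation under multiscale constraints is due to Nemirovski \cite{Ne}. Our bandwidth selection is a variant of the Goldenshluger--Lepski rule \cite{GL}, and splitting the risk according to the size of the error is in the spirit of \cite{LMS}. The lower bound for adaptation uses the two-point argument of \cite{Le,BL}. What is particular to this paper is that one bandwidth is chosen for each \emph{height} of the error, and that the lower bound is organized in the same way.

We do not treat noncompact spaces or unbounded densities, where other rates occur already in the Euclidean case \cite{GL2,Sa}. Nor do we treat $p=\infty$ with $s\le d/r$.

Section~\ref{sec:setting} describes the setting and defines the two rates. Section~\ref{sec:background} collects the tools. The minimax theorem is proved in Section~\ref{sec:minimax} and the adaptive theorems in Section~\ref{sec:adaptive}. Section~\ref{sec:examples} evaluates the rates in examples. Three auxiliary proofs are deferred to Section~\ref{sec:appendix}.

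\smallskip
\noindent\emph{Notation.} We write $|E|=\mu(E)$, $\bD=\{1,2^{-1},2^{-2},\dots\}$ and $\ell_n=(\log n)/n$, where $n\ge3$. The constants $c,C$, and those implicit in $\lesssim$ and $\sim$, may depend on the setting, on the parameters of the class and on $p$, but never on $n$ or on the density. Whenever a height $\lambda$ is under discussion, $t$ stands for $n\lambda^2$.

\section{Setting and motivation}\label{sec:setting}

\subsection{Doubling and heat kernel conditions}

Let $(M,\rho)$ be a compact metric space with more than one point, and let $\mu$ be a Borel probability measure on $M$. As in \cite{CGKPP}, we assume the following.

\smallskip
\noindent{\bf C1.} \emph{Doubling:} $0<|B(x,a\delta)|\le c_0a^d|B(x,\delta)|$ for $x\in M$, $\delta>0$ and $a\ge1$.

\smallskip
\noindent{\bf C2.} \emph{Heat kernel:} $L$ is a non-negative self-adjoint operator on $L^2(M,\mu)$ that preserves real functions. For $\sigma>0$ the operator $e^{-\sigma L}$ has a kernel $p_\sigma$ with $\int p_\sigma(x,y)\,d\mu(y)=1$ and
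\[
|p_\sigma(x,y)|\le G_\sigma(x,y):=\frac{C\exp(-c\rho(x,y)^2/\sigma)}{(|B(x,\sqrt\sigma)|\,|B(y,\sqrt\sigma)|)^{1/2}}.
\]
Moreover, for some $\alpha>0$ and whenever $\rho(y,y')\le\sqrt\sigma$,
\[
|p_\sigma(x,y)-p_\sigma(x,y')|\le(\rho(y,y')/\sqrt\sigma)^\alpha G_\sigma(x,y).
\]
The space is \emph{Ahlfors regular} if $|B(x,\delta)|\sim\delta^d$ for $\delta\le1$. This is not assumed.

\subsection{Besov classes}

Fix an even $\Phi\in C^\infty(\mathbb R)$ that equals $1$ on $[0,1]$, decreases strictly on $[1,2]$ and vanishes on $[2,\infty)$. Put $K_j=\Phi(2^{-j}\sqrt L)$ for $j\ge0$, $K_{-1}=0$ and $\Delta_j=K_j-K_{j-1}$. The norm of the Besov space $B^s_{r\tau}$ of \cite{CKP,KP} is
\[
\|h\|_B=\big\|(2^{js}\|\Delta_jh\|_r)_{j\ge0}\big\|_{\ell^\tau}.
\]
Constants satisfy $\|1\|_B=1$. We observe independent $X_1,\dots,X_n$ with a density $f$ in
\[
\cF=\cF^s_{r\tau}(m,A)=\Big\{f:\ 0\le f\le A,\ \int f\,d\mu=1,\ \|f\|_B\le m\Big\},\qquad m,A>1.
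\]
Throughout, $s>0$, $1\le r,p\le\infty$, $0<\tau\le\infty$, and $s>d/r$ if $p=\infty$. When $s>d/r$ the Besov ball is bounded in $L^\infty$, so for large $A$ this is the class of \cite{CGKPP}.

\subsection{The two rates}

For $j\ge0$ put
\[
V_j(x)=|B(x,2^{-j})|,\qquad v_j=\inf_xV_j(x),\qquad
W_j(t,u)=\int_{\{V_j\le u\}}e^{-tV_j(x)}\,d\mu(x).
\]
The function $W_j(t,u)$ is nondecreasing in $j$ and $u$, and nonincreasing in $t$.

\begin{definition}\label{def:rate}
A \emph{triple} $(\lambda,j,u)$ consists of a height $\lambda\in\bD$, a level $j\ge0$ and a measure $0<u\le1$. It is \emph{hidden} if
\[
u\le W_j(n\lambda^2,u).
\]
A \emph{profile} $\Pi$ is a family of triples $(\lambda,j_\lambda,u_\lambda)$ with distinct heights. Its size and cost are
\[
\size(\Pi)=\big\|(\lambda u_\lambda^{1/p})_\lambda\big\|_{\ell^p},\qquad
\cost(\Pi)=\Big\|\Big(2^{js}\big\|(\lambda u_\lambda^{1/r})_{\lambda:\,j_\lambda=j}\big\|_{\ell^r}\Big)_{j\ge0}\Big\|_{\ell^\tau}.
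\]
We define
\begin{align*}
\varphi_n&=\sup\big\{\size(\Pi):\ \cost(\Pi)\le1\text{ and all triples of $\Pi$ are hidden}\big\},\\
\omega_n&=\sup\big\{\|(a_jv_j^{1/p})\|_{\ell^p}:\ 0\le a_j\le1,\ a_j^2v_j\le\ell_n,\ \|(2^{js}a_jv_j^{1/r})\|_{\ell^\tau}\le1\big\},
\end{align*}
and $\psi_n=\varphi_n+\omega_n$.
\end{definition}

A triple represents a perturbation of height $\lambda$, made of bumps of radius $2^{-j}$ and occupying measure $u$. Size and cost stand for the $L^p$-norm and the Besov norm. A kernel estimator with bandwidth $2^{-j}$ errs by $\lambda$ at $x$ with probability roughly $e^{-n\lambda^2V_j(x)}$. So $W_j$ measures the set on which noise alone imitates such bumps. Only balls of volume at most $u$ are counted, because the perturbation must contain a whole bump. The term $\omega_n$ comes from single bumps in the smallest balls, at the larger noise level $\ell_n$.

\section{Background}\label{sec:background}

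\subsection{Geometric properties}

Conditions {\bf C1} and {\bf C2} force $M$ to be connected (see \S\ref{app:conn}). Connectedness implies reverse doubling \cite[\S2.1]{KP}. Hence $V_0\sim1$, and for some $\zeta>0$
\begin{equation}\label{eq:growth}
2^{\zeta i}\lesssim V_j(x)/V_{j+i}(x)\lesssim2^{di},\qquad i,j\ge0.
\end{equation}
The same inequalities hold for $v_j/v_{j+i}$. Also, $V_j(y)\lesssim(1+2^j\rho(x,y))^dV_j(x)$.

\subsection{Functional calculus}

We use the following result of \cite{KP}, recalled in \cite[\S3.1]{CGKPP}. For every $k$ there is $N$ such that, if $g\in C^N(\mathbb R)$ is real, even and supported in $[-2,2]$, then $g(2^{-j}\sqrt L)$ has a symmetric kernel with
\begin{equation}\label{eq:calc}
|g(2^{-j}\sqrt L)(x,y)|\le C\|g\|_{C^N}V_j(x)^{-1}(1+2^j\rho(x,y))^{-k}.
\end{equation}
In particular, these operators have norm $\lesssim\|g\|_{C^N}$ on every $L^r$. Moreover, there is $C_0\ge1$ such that for all $a>0$
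\begin{equation}\label{eq:kernel}
|K_j(x,y)|\le\frac{C_0}{V_j(x)},\qquad \|K_j(x,\cdot)\|_1\le C_0,\qquad
\int_{B(x,a2^{-j})^c}|K_j(x,\cdot)|\,d\mu\le\frac{C_0}a.
\end{equation}
It follows that
\begin{equation}\label{eq:split}
|K_jh(x)|\le C_0a+\frac{C_0}{V_j(x)}\int_{\{|h|>a\}}|h|\,d\mu.
\end{equation}
We have $K_iK_j=K_j$ for $i>j$. Thus $\Delta_j=K_{j+1}\Delta_j$, and H\"older's inequality gives
\begin{equation}\label{eq:nik}
|\Delta_jh(x)|\lesssim V_j(x)^{-1/r}\|\Delta_jh\|_r.
\end{equation}
Put $T_jh=\sum_{i>j}|\Delta_ih|$ for $j\ge-1$. Since $K_ih\to h$ in $L^1$ \cite{KP}, we have $|h-K_jh|\le T_jh$ almost everywhere. The discrete Hardy inequality gives
\begin{equation}\label{eq:hardy}
\big\|(2^{js}\|T_{j-1}h\|_r)_{j\ge0}\big\|_{\ell^\tau}\lesssim\|h\|_B.
\end{equation}
If $s>d/r$, then \eqref{eq:growth} and \eqref{eq:nik} yield
\begin{equation}\label{eq:supbias}
T_{j-1}h(x)\lesssim2^{-js}V_j(x)^{-1/r}\|h\|_B.
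\end{equation}

\subsection{Profiles}

Call a triple \emph{$N$-hidden} if $u\le NW_j(t,Nu)$, and \emph{nearly hidden} if this holds with a constant $N$ independent of $n$ and of the triple.

\begin{lemma}\label{lem:prof}
\begin{enumerate}
\item[(i)] A profile of nearly hidden triples with cost $\lesssim1$ has size $\lesssim\varphi_n$.
\item[(ii)] If $v_j\lesssim u$ and $tu\lesssim1$, then $(\lambda,j,u)$ is nearly hidden.
\item[(iii)] A hidden triple satisfies $v_j\le u\le e^{-tv_j}$ and $tv_j\le\log n$.
\item[(iv)] If $u_\lambda\le|\{T_{j_\lambda-1}h>\lambda\}|$ for all triples of $\Pi$, then $\cost(\Pi)\lesssim\|h\|_B$.
\item[(v)] $\varphi_n\gtrsim n^{-s/(2s+\zeta)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let the triples be $N$-hidden, $N\ge1$. By \eqref{eq:growth} there is a constant $i$ with $V_{j+i}\le V_j/N^2$ for all $j$. Each triple $(2^{-k}\lambda,j+i,u/N)$ is then hidden. For a large constant $k$ the new profile has cost at most $1$, and its size has changed by a constant factor.

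(ii) Suppose $v_j\le Nu$, and let $k\le j$ be the first level with $v_k\le Nu$. Then $v_k\sim u$. Choose $x$ with $V_k(x)\le2v_k$. The ball $B(x,2^{-k})$ has measure $\gtrsim u$, and on it $V_j\le V_k\lesssim u$, hence also $tV_j\lesssim1$.

(iii) The first assertion follows from $0<u\le W_j(t,u)$. It gives $tv_j\le\log n$ if $v_j\ge1/n$. Otherwise $tv_j\le1$.

(iv) We have $\|(\lambda|\{F>\lambda\}|^{1/r})_{\lambda\in\bD}\|_{\ell^r}\lesssim\|F\|_r$ for $F\ge0$, where empty terms are omitted. Now use \eqref{eq:hardy}.

(v) Since $V_j\lesssim2^{-j\zeta}$, apply (i) to the triple with $2^j\sim n^{1/(2s+\zeta)}$, $\lambda\sim2^{-js}$ and $u=1$.
\end{proof}

\subsection{Bumps and noise}

The next two lemmas are proved in Section~\ref{sec:appendix}.

\begin{lemma}\label{lem:bumps}
There are $\eta_0>0$ and functions $\phi_{j\xi}$, for $j\ge0$ and $\xi\in M$, such that
\[
\int\phi_{j\xi}\,d\mu=0,\qquad|\phi_{j\xi}|\lesssim\ONE_{B(\xi,2^{-j})},\qquad\phi_{j\xi}\ge\tfrac12\ \text{ on }B(\xi,\eta_02^{-j}),
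\]
and the following holds. Let $\Pi$ be a finite profile. For each of its triples let $g_\lambda=\sum_\xi\pm\phi_{j_\lambda\xi}$, where the balls $B(\xi,2^{-j_\lambda})$ are disjoint and have total measure at most $4u_\lambda$. Then $g=\sum_\lambda\lambda g_\lambda$ satisfies
\[
\|g\|_\infty\lesssim1,\qquad\|g\|_2^2\lesssim\sum_\lambda\lambda^2u_\lambda,\qquad\|g\|_B\lesssim\cost(\Pi).
\]
\end{lemma}

Since $m,A>1$, it follows that $1+\epsilon g$ lies in $\cF$ and is at least $1/2$ whenever $\cost(\Pi)\le1$ and $\epsilon$ is a sufficiently small constant.

The kernel estimators and their stochastic errors are
\[
\widehat K_j(x)=\frac1n\sum_{i=1}^nK_j(x,X_i),\qquad z_j=\widehat K_j-K_jf,\qquad j\ge-1.
\]

\begin{lemma}\label{lem:noise}
There is $\kappa\ge A$, depending only on $A$, $\Phi$ and the setting, with the following property. If $f\le A$, $j\ge0$, $\lambda\in\bD$, $\theta\ge1$, $E$ is a Borel set and $u\ge\int_Ee^{-tV_j}d\mu$, then
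\[
\bP\big(|\{x\in E:|z_j(x)|>\kappa\theta\lambda\}|>4u\big)\le e^{-\theta tu}.
\]
\end{lemma}

\section{Minimax density estimation}\label{sec:minimax}

\begin{theorem}\label{thm:minimax}
In the setting of Section~\ref{sec:setting},
\[
\inf_{\tilde f}\sup_{f\in\cF}\bE_f\|\tilde f-f\|_p\sim\varphi_n,
\]
where the infimum is over all estimators.
\end{theorem}

\begin{remark}
The operator $L$ defines the class $\cF$, but the order of the risk depends only on the volumes of balls. For $p\le2$ the upper bound is attained by the adaptive estimator of Theorem~\ref{thm:adaptive}, in view of Proposition~\ref{prop:compare}(ii). Those two results do not rely on this section. For $p>2$ we use a minimum distance estimator, which depends on $\cF$ and is not meant for computation.
\end{remark}

\subsection{Preparation for the proof of Theorem~\ref{thm:minimax}}

\begin{lemma}\label{lem:code}
For every hidden triple $(\lambda,j,u)$ there is a finite set $\mathcal G$ of functions $g_\lambda$ as in Lemma~\ref{lem:bumps} such that $\#\mathcal G\ge2$, $\log\#\mathcal G\gtrsim tu$, and $|\{|g-g'|\ge1/2\}|\gtrsim u$ for distinct $g,g'\in\mathcal G$.
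\end{lemma}

\begin{proof}
We have
\[
u\le W_j(t,u)=\int_0^\infty e^{-y}\,|\{V_j\le u\wedge(y/t)\}|\,dy.
\]
So there is $y>0$ such that, with $v=u\wedge(y/t)$, the set $G=\{V_j\le v\}$ has measure at least $ue^{y/2}/2$. Take a maximal $2^{1-j}$-separated subset of $G$. The balls of radius $2^{-j}$ around its points are disjoint and each has measure at most $v$. By doubling, their total measure is at least $c_1ue^{y/2}$ for a constant $c_1\le1$.

Group these balls greedily into bundles of total measure between $c_1v$ and $2v$, discarding a remainder of measure less than $c_1v$. The number $N_0$ of bundles satisfies $N_0\ge1$ and $3vN_0\ge c_1ue^{y/2}$. Put $k=\min(N_0,\lceil u/v\rceil)$ and $Q=\lfloor N_0/k\rfloor$. Then $k\sim u/v$ and $\log(2Q)\gtrsim y$. Form $k$ disjoint blocks of $Q$ bundles each.

A \emph{word} selects one bundle and one sign in every block. It defines the correspondingly signed sum of the $\phi_{j\xi}$ over the selected bundles, whose measure is at most $2vk\le4u$. There are $(2Q)^k$ words. A Hamming ball of radius $k/8$ contains at most $2^{0.55k}(2Q)^{k/8}\le(2Q)^{3k/4}$ of them. Hence there are at least $(2Q)^{k/4}>1$ words at mutual distance greater than $k/8$. Let $\mathcal G$ be the corresponding functions. Then $\log\#\mathcal G\gtrsim uy/v\ge tu$. In every block where two words differ, their functions differ by at least $1/2$ on a set of measure $\gtrsim v$.
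\end{proof}

\subsection{Proof of the lower bound}

Take a finite profile $\Pi$ of hidden triples with cost at most $1$ and size at least $\varphi_n/2$. If $p=\infty$, take a single triple. Draw the $g_\lambda$ independently and uniformly from the sets $\mathcal G_\lambda$ of Lemma~\ref{lem:code}, and put $f=1+\epsilon\sum_\lambda\lambda g_\lambda\in\cF$. The supports for different heights may overlap.

Fix $\lambda$ and condition on all $g_{\lambda'}$ with $\lambda'\ne\lambda$. Since $f\ge1/2$, the Kullback--Leibler divergence between the sample laws for two values of $g_\lambda$ is at most
\[
Cn\epsilon^2\lambda^2u_\lambda\le\tfrac1{10}\log\#\mathcal G_\lambda,
\]
provided $\epsilon$ is small. By Fano's inequality, or Pinsker's if $\#\mathcal G_\lambda=2$ (see \cite[Chapter~2]{Ts}), any rule for identifying $g_\lambda$ fails with probability at least $1/4$.

For an estimator $\tilde f$ consider the event
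\[
\mathcal E_\lambda=\big\{|\{|\tilde f-f|>\epsilon\lambda/5\}|\ge cu_\lambda\big\}.
\]
If $c$ is small, the separation in Lemma~\ref{lem:code} shows that at most one value of $g_\lambda$ is compatible with the failure of $\mathcal E_\lambda$. Thus $\bP(\mathcal E_\lambda)\ge1/4$, which settles the case $p=\infty$. For $p<\infty$, since the heights are distinct dyadic numbers,
\[
\|\tilde f-f\|_p^p\gtrsim\sum_\lambda\lambda^pu_\lambda\ONE_{\mathcal E_\lambda}=\size(\Pi)^p\,Y,
\]
where $0\le Y\le1$ and $\bE Y\ge1/4$. As $Y^{1/p}\ge Y$, the Bayes risk is $\gtrsim\varphi_n$. \qed

\subsection{Proof of the upper bound for $p>2$}

\subsubsection{The estimator}
Define $\lambda_*$ by $\lambda_*^{1-2/p}n^{-1/p}=\varphi_n$, and put $x_\lambda=1+|\log_2(\lambda/\lambda_*)|$. Consider the finite set
\[
\cP=\{(\lambda,u)\in\bD^2:\ u\le1/2,\ tu\ge x_\lambda\}.
\]
Let $R$ be a large constant, to be specified below. For $(\lambda,u)\in\cP$ let $j(\lambda,u)$ be the first level with $W_j(t,Ru)\ge u$. It exists because $V_j\to0$ uniformly, and the triple $(\lambda,j(\lambda,u),u)$ is $R$-hidden. We use the convention $V_{-1}=\infty$.

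For $h\in\cF$ let $\Theta(h)$ be the least $\theta\ge1$ such that
\[
|\{V_i\le Ru,\ |\widehat K_i-K_ih|>\kappa\theta\lambda\}|\le4u
\quad\text{for all }(\lambda,u)\in\cP,\text{ with }i=j(\lambda,u)-1.
\]
By the minimality of $j(\lambda,u)$, Lemma~\ref{lem:noise} applies to each of these constraints. Hence
\[
\bP(\Theta(f)>\theta)\le\sum_{(\lambda,u)\in\cP}e^{-\theta tu}\lesssim\sum_{\lambda\in\bD}e^{-\theta x_\lambda}\lesssim e^{-\theta},
\]
and $\bE\Theta(f)\lesssim1$. The map $\Theta$ is continuous in $L^1$. Enumerate a countable $L^1$-dense subset of $\cF$, and let $f^*$ be its first element with $\Theta(f^*)\le\inf_\cF\Theta+1$.

For a large constant $C$, the function $g=(f^*-f)/(C\Theta(f))$ satisfies $\|g\|_\infty\le1$, $\|g\|_B\le1$ and
\begin{equation}\label{eq:constraint}
|\{V_i\le Ru,\ |K_ig|>\lambda\}|\le8u
\quad\text{for all }(\lambda,u)\in\cP,\text{ with }i=j(\lambda,u)-1.
\end{equation}
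It remains to show that these deterministic properties imply $\|g\|_p\lesssim\varphi_n$.

\subsubsection{Pairs outside $\cP$}
We claim that for a single triple
\begin{equation}\label{eq:claim}
2^{js}\lambda u^{1/r}\lesssim1,\quad v_j\lesssim u,\quad1<tu<x_\lambda\qquad\Longrightarrow\qquad\lambda\lesssim\lambda_*.
\end{equation}
Indeed, choose $\lambda'\in\bD$ with $\lambda'\le\lambda$ and $n\lambda'^2u\sim1$. By Lemma~\ref{lem:prof}(i) and (ii),
\[
\lambda'^{\,1-2/p}n^{-1/p}\sim\lambda'u^{1/p}\lesssim\varphi_n.
\]
Since $p>2$, this gives $\lambda'\lesssim\lambda_*$. Then $\lambda\lesssim\lambda_*\sqrt{x_\lambda}$, which forces $\lambda\lesssim\lambda_*$.

\subsubsection{The case $p<\infty$}
For $\lambda\in\bD$ put
\[
\mu_\lambda=|\{|g|>2\lambda\}|,\qquad\tilde\mu_\lambda=\frac1\lambda\int_{\{|g|>\lambda/(2C_0)\}}|g|\,d\mu.
\]
Then $\sum\lambda^p\mu_\lambda\sim\|g\|_p^p$ and $\sum\lambda^p\tilde\mu_\lambda\lesssim\|g\|_p^p$, with constants depending only on $p$ and $C_0$. So for a large $R_0=R_0(p,C_0)$, the heights with $\mu_\lambda>0$ and $\tilde\mu_\lambda\le R_0\mu_\lambda$ carry at least half of the first sum. We consider only these heights. Choose $u=u_\lambda\in\bD$ with $16u\le\mu_\lambda<32u$, and take $R=64C_0R_0$. By \eqref{eq:split}, for every $i$,
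\begin{equation}\label{eq:bigballs}
|K_ig|\le\lambda\quad\text{on }\{V_i>Ru\}.
\end{equation}

If $(\lambda,u)\in\cP$, put $j_\lambda=j(\lambda,u)$. Otherwise let $j_\lambda$ be the first level with $v_j\le Ru$. In both cases \eqref{eq:constraint} and \eqref{eq:bigballs} give $|\{|K_{j_\lambda-1}g|>\lambda\}|\le8u$, and therefore $|\{T_{j_\lambda-1}g>\lambda\}|\ge8u$. By Lemma~\ref{lem:prof}(iv), the profile $(\lambda,j_\lambda,u_\lambda)$ has cost $\lesssim1$.

The triples with $(\lambda,u)\in\cP$ or $tu\le1$ are nearly hidden, so they contribute $\lesssim\varphi_n^p$ to $\sum\lambda^pu_\lambda$. By \eqref{eq:claim}, the others contribute at most
\[
\sum_{\lambda\le C\lambda_*}\lambda^{p-2}x_\lambda/n\lesssim\lambda_*^{p-2}/n=\varphi_n^p.
\]
Thus $\|g\|_p\lesssim\varphi_n$.

\subsubsection{The case $p=\infty$}
Here $\lambda_*=\varphi_n$. By \eqref{eq:supbias} we may take $g$ to be the uniform limit of $K_jg$. Let $H=\|g\|_\infty>0$ and choose $x$ with $|g(x)|\ge H/2$. Let $k$ be the first level with $|K_kg(x)|\ge H/4$. Then
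\begin{equation}\label{eq:H}
H/4\le T_{k-1}g(x)\lesssim2^{-ks}V_k(x)^{-1/r}.
\end{equation}
Choose $\lambda\in\bD$ with $H/2<16C_0\lambda\le H$, and put $U=B(x,16C_0^22^{-k})$. For $i>k$ we have $K_kg=K_kK_ig$ and $\|K_ig\|_\infty\le C_0H$. So \eqref{eq:kernel} gives
\[
\frac H4\le\frac H{16}+\frac H{16}+\frac{C_0^2H}{V_k(x)}\,|\{y\in U:|K_ig(y)|>\lambda\}|.
\]
The last measure therefore exceeds $8u$, for some $u\in\bD$ with $u\sim V_k(x)$ that does not depend on $i$. If $R$ is a large enough structural constant, then $V_i\le V_k\le Ru$ on $U$.

By \eqref{eq:H}, the triple $(\lambda,k+1,u)$ has cost $\lesssim1$. If $(\lambda,u)\in\cP$, then \eqref{eq:constraint} forces $j(\lambda,u)\le k+1$, so this triple is $R$-hidden. If $tu\le1$, it is nearly hidden by Lemma~\ref{lem:prof}(ii). In the remaining case \eqref{eq:claim} applies. In every case $H\sim\lambda\lesssim\varphi_n$. \qed

\section{Adaptive density estimation}\label{sec:adaptive}

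Let $\bD_n=\bD\cap[1/n,1]$, and let $J$ be the first level with $\sup_xV_J(x)\le1/n$. By \eqref{eq:growth}, $J\lesssim\log n$. Put $\kappa_1=2C_0\kappa$, and fix $c_*\ge1$ so large that $24C_0v_j\le c_*v_{j+1}$ for all $j$. For $\lambda\in\bD_n$ and $-1\le j\le J$ define
\[
w_j(\lambda)=\begin{cases}W_j(t,1)+2t^{-1}\log n&\text{if }j\ge0\text{ and }tv_j<c_*\log n,\\0&\text{otherwise.}\end{cases}
\]
These numbers are nondecreasing in $j$, and $w_J(\lambda)\ge1/e$.

We first select one bandwidth for each height. Put
\[
\hat b_j(\lambda)=\max_{j\le i\le J}\Big(|\{|\widehat K_j-\widehat K_i|>3\kappa_1\lambda\}|-8w_i(\lambda)\Big)_+.
\]
Let $\hat\jmath(\lambda)$ be the first minimizer of $\hat b_j(\lambda)+8w_j(\lambda)$, and put $F_\lambda=\widehat K_{\hat\jmath(\lambda)}$.

We then combine the heights. Start from $G_2=0$. For $\lambda=1,\frac12,\dots$ in $\bD_n$, let $G_\lambda(x)$ be the point of the interval
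\[
[G_{2\lambda}(x)-10\kappa_1\lambda,\ G_{2\lambda}(x)+10\kappa_1\lambda]
\]
nearest to $F_\lambda(x)$. The estimator $\hat f_n$ is the last of the functions $G_\lambda$. It uses $A$ and the setting, but none of $s,r,\tau,m,p$.

\begin{theorem}\label{thm:adaptive}
For all parameters allowed in Section~\ref{sec:setting},
\[
\sup_{f\in\cF}\bE_f\|\hat f_n-f\|_p\lesssim\psi_n.
\]
\end{theorem}

The rate $\psi_n$ cannot be improved by an adaptive estimator. Below, $\bE_1$ refers to the uniform density.

\begin{theorem}\label{thm:price}
\emph{(i)} Let $\eta>0$. For large $n$, every estimator with $\bE_1\|\tilde f-1\|_p\le n^{-\eta}\varphi_n$ satisfies
\[
\sup_{f\in\cF}\bE_f\|\tilde f-f\|_p\ge c(\eta)\psi_n.
\]

\emph{(ii)} The hypothesis of \emph{(i)} holds, for some $\eta>0$ and all large $n$, for every sequence of estimators that attains the rate $\psi_n$ of each class $\cF^{s'}_{\infty\infty}(m,A)$, $s'>0$.

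Consequently, for given $p$ and $A$, one estimator is minimax up to constants on all the classes $\cF$ if and only if $\omega_n\lesssim\varphi_n$ for each of them.
\end{theorem}

\begin{proposition}\label{prop:compare}
\emph{(i)} We always have $\omega_n\lesssim\varphi_n\sqrt{\log n}$.

\emph{(ii)} If $p\le2$, then $\omega_n\lesssim\varphi_n$.

\emph{(iii)} If there are $N,\eta>0$ with $|\{V_j\le Nv_j\}|\ge v_j^{1-\eta}/N$ for all $j$, then $\omega_n\lesssim\varphi_n$ for every $p$.
\end{proposition}

\subsection{Proof of Theorem~\ref{thm:adaptive}}

\subsubsection{The good event}
Apply Lemma~\ref{lem:noise} with $E=M$ and $\theta=1$. Outside an event of probability $\lesssim n^{-2}\log^2n$, we have
\[
|\{|z_j|>\kappa\lambda\}|\le4\big(W_j(t,1)+2t^{-1}\log n\big),\qquad\lambda\in\bD_n,\ 0\le j\le J.
\]
Suppose $tv_j\ge c_*\log n$. Then $v_j\ge c_*/n$ and $W_j(t,1)\le n^{-c_*}\le v_j/c_*$, so the right side is at most $12v_j/c_*$. Since $z_j=K_{j+1}z_j$, \eqref{eq:split} and the choice of $c_*$ give $\|z_j\|_\infty\le C_0\kappa\lambda+\frac12\|z_j\|_\infty$. Hence, on the good event,
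\begin{equation}\label{eq:good}
|\{|z_j|>\kappa_1\lambda\}|\le4w_j(\lambda),\qquad\lambda\in\bD_n,\ -1\le j\le J.
\end{equation}
As $|\hat f_n|\le20\kappa_1$, the complementary event adds $\lesssim1/n$ to the risk. By Lemma~\ref{lem:prof}(v), $1/n\lesssim\varphi_n$. From now on we assume \eqref{eq:good}.

\subsubsection{An oracle inequality}
Fix $\lambda$, and write $T_j=T_jf$ and $b_j=|\{T_j>\lambda\}|$. For $i\ge j$ we have $|\widehat K_j-\widehat K_i|\le|z_j|+|z_i|+T_j$. So \eqref{eq:good} gives $\hat b_j\le b_j$. For any $j$, the definition of $\hat\jmath$ then yields
\[
|\{|F_\lambda-\widehat K_j|>3\kappa_1\lambda\}|\le\hat b_{j\wedge\hat\jmath}+8w_{j\vee\hat\jmath}\le2(b_j+8w_j).
\]
Therefore the set $E_\lambda=\{|F_\lambda-f|>5\kappa_1\lambda\}$ satisfies
\begin{equation}\label{eq:oracle}
|E_\lambda|\le20\min_{-1\le j\le J}(b_j+w_j).
\end{equation}

If $x\notin E_{\lambda'}$ for all $\lambda'\ge\lambda$, then $|G_\lambda(x)-f(x)|\le5\kappa_1\lambda$. This follows by induction from $|G_2-f|\le A\le10\kappa_1$. At each step $f(x)$ lies in the interval onto which $F_\lambda(x)$ is projected, so the projection does not increase the error. Since also $|\hat f_n-G_\lambda|\le10\kappa_1\lambda$, we obtain
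\begin{equation}\label{eq:heights}
|\hat f_n-f|\lesssim\frac1n+\max_{\lambda\in\bD_n}\lambda\ONE_{E_\lambda}.
\end{equation}

\subsubsection{The case $p=\infty$}
Suppose $|E_\lambda|>0$, and let $j$ be the first level with $tv_j<c_*\log n$. Then $w_{j-1}=0$, so $b_{j-1}>0$ by \eqref{eq:oracle}. By \eqref{eq:supbias}, $2^{js}\lambda v_j^{1/r}\lesssim1$. Also $\lambda^2v_j\lesssim\ell_n$. Hence $\lambda\lesssim\omega_n$, and \eqref{eq:heights} completes the proof.

\subsubsection{The case $p<\infty$}
For each $\lambda$ let $j=j_\lambda$ be the first index with $b_j\le3w_j$. We have $j\le J$. If $j=-1$, then $|E_\lambda|=0$. Otherwise, \eqref{eq:oracle} at $j$ and at $j-1$ gives
\[
|E_\lambda|\lesssim u_\lambda:=\min(w_j,b_{j-1}).
\]
By \eqref{eq:heights} it suffices to prove that $\sum\lambda^pu_\lambda\lesssim\psi_n^p$, where the sum is over the heights with $u=u_\lambda>0$.

Consider first the heights with $tu>8\log n$. For them $e^{-tu}\le n^{-8}\le u/4$, so
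\[
u\le w_j\le W_j(t,u)+e^{-tu}+u/4\le W_j(t,u)+u/2.
\]
These triples are $2$-hidden. By Lemma~\ref{lem:prof}(i) and (iv), they contribute $\lesssim\varphi_n^p$.

For the remaining heights we have $tu\le8\log n$, and also $tv_j<c_*\log n$ because $w_j>0$. Put
\[
y_i=v_i^{-1/r}\|T_{i-1}\|_r,\qquad a_i=\min\big(1,\ y_i,\ (\ell_n/v_i)^{1/2}\big).
\]
By \eqref{eq:hardy}, $\sum_ia_i^pv_i\lesssim\omega_n^p$. By \eqref{eq:nik}, $\|\Delta_if\|_\infty\lesssim y_i$. Let $k$ be the first level with $v_k\le u$, so that $v_k\sim u$. Since $T_{j-1}>\lambda$ on a set of measure at least $u$,
\[
\lambda\le\sum_{j\le i<k}\|\Delta_if\|_\infty+u^{-1/r}\|T_{k-1}\|_r\lesssim\sum_{i=j\wedge k}^ky_i.
\]
By \eqref{eq:growth}, $\sum_{i\le k}(u/v_i)^{1/(2p)}\lesssim1$. So some $i\in[j\wedge k,k]$ satisfies $\lambda\lesssim y_i(v_i/u)^{1/(2p)}$. For this $i$ we have $u\lesssim v_i\le v_j\vee u$, hence $\lambda^2v_i\lesssim\ell_n$. It follows that $\lambda\lesssim a_i(v_i/u)^{1/(2p)}$, and so
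\[
u_\lambda\lesssim v_i\min\big(1,(a_i/\lambda)^{2p}\big).
\]
The remaining heights therefore contribute at most a constant times
\[
\sum_iv_i\sum_{\lambda\in\bD}\lambda^p\min\big(1,(a_i/\lambda)^{2p}\big)\lesssim\sum_ia_i^pv_i\lesssim\omega_n^p.
\]
The proof is complete. \qed

\subsection{Proof of Proposition~\ref{prop:compare}}

Take a finitely supported sequence $(a_j)$ that attains $\omega_n$ within a factor $2$. Round its nonzero terms down to $\bD$, and for each resulting value keep only the first level at which it occurs. Since the $v_j$ decrease geometrically, this gives a finite profile $\Pi_0$ with
\begin{equation}\label{eq:Pi0}
u_\lambda=v_{j_\lambda},\qquad\lambda^2u_\lambda\le\ell_n,\qquad\cost(\Pi_0)\le1,\qquad\size(\Pi_0)\gtrsim\omega_n.
\end{equation}

(i) Divide all heights by a power of $2$ of order $\sqrt{\log n}$, and apply Lemma~\ref{lem:prof}(i) and (ii).

(ii) We have $\omega_n^p\le\sum_jv_j\min(1,(\ell_n/v_j)^{p/2})\lesssim\ell_n^{p/2}\log n$. Now use Lemma~\ref{lem:prof}(v).

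(iii) The triples of $\Pi_0$ with $v_j\ge n^{-\eta'}$ have total size $\lesssim(n^{\eta'}\ell_n)^{1/2}$. By Lemma~\ref{lem:prof}(v), this is $\lesssim\varphi_n$ if $\eta'$ is small. For the others, as soon as $N4^{-k}\le\eta\eta'$,
\[
W_j(4^{-k}t,Nv_j)\ge N^{-1}v_j^{1-\eta}n^{-N4^{-k}}\ge v_j/N.
\]
They become $N$-hidden when their heights are divided by $2^k$, and Lemma~\ref{lem:prof}(i) applies. \qed

\subsection{Proof of Theorem~\ref{thm:price}}

(i) By Theorem~\ref{thm:minimax} and Proposition~\ref{prop:compare}(ii), we may assume that $\omega_n\ge\varphi_n$ and $p>2$. We first reduce the profile \eqref{eq:Pi0} so that $\sum\lambda^2u_\lambda\le2\ell_n$, while its size stays $\gtrsim\omega_n$. If $p=\infty$, keep only the largest height. Otherwise, add the terms $\lambda^2u_\lambda$ in decreasing order of height. If the sum first exceeds $\ell_n$ at $\lambda_0$, discard all $\lambda<\lambda_0$. The retained part of $\sum\lambda^pu_\lambda$ is at least $\lambda_0^{p-2}\ell_n$, and the discarded part is at most $\ell_n\sum_{\lambda<\lambda_0}\lambda^{p-2}\lesssim\lambda_0^{p-2}\ell_n$.

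Choose $\xi_\lambda$ with $V_{j_\lambda}(\xi_\lambda)\le2u_\lambda$, and put $g=\sum\pm\lambda\phi_{j_\lambda\xi_\lambda}$. For $2<p<\infty$, Jensen's inequality shows that the average of $\|g\|_p^p$ over all signs is at least $\sum\lambda^p\|\phi_{j_\lambda\xi_\lambda}\|_p^p$. So we can fix signs with $\|g\|_p\gtrsim\omega_n$. By Lemma~\ref{lem:bumps}, $f=1+\epsilon g$ lies in $\cF$, and for small $\epsilon=\epsilon(\eta)$
\[
\bE_1(d\bP_f/d\bP_1)^2=(1+\epsilon^2\|g\|_2^2)^n\le n^{C\epsilon^2}\le n^{\eta/2}.
\]
Let $\mathcal E=\{\|\tilde f-1\|_p\ge\epsilon\|g\|_p/2\}$. By Markov's inequality, $\bP_1(\mathcal E)\lesssim n^{-\eta}$. By Cauchy--Schwarz, $\bP_f(\mathcal E)\lesssim n^{-\eta/4}$. Outside $\mathcal E$ we have $\|\tilde f-f\|_p\ge\epsilon\|g\|_p/2$, which proves (i).

(ii) Consider the class $\cF^{s'}_{\infty\infty}$. By Lemma~\ref{lem:prof}(iii), the heights admitted in either $\varphi_n$ or $\omega_n$ satisfy $\lambda\le2^{-js'}$ and $\lambda^22^{-jd}\lesssim\lambda^2v_j\le\ell_n$. The rate $\psi_n$ of this class is therefore $\lesssim\ell_n^{s'/(2s'+d)}$. The class contains the uniform density. Take $s'$ large and compare with Lemma~\ref{lem:prof}(v). The last assertion of the theorem follows from (i), (ii) and Theorems~\ref{thm:minimax} and~\ref{thm:adaptive}. \qed

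\section{Examples}\label{sec:examples}

Lower bounds for $\varphi_n$ come from exhibiting nearly hidden triples. By Lemma~\ref{lem:prof}(i), heights and radii may be rounded to dyadic values, and we do so without comment.

\subsection{H\"older classes on an arbitrary space}

\begin{corollary}\label{cor:holder}
Let $r=\tau=\infty$, $p<\infty$, and $h_n(x)=\sup\{\delta\le1:n\delta^{2s}|B(x,\delta)|\le1\}$. Then $\varphi_n\sim\|h_n^s\|_p$.
\end{corollary}

\begin{proof}
Let $k=k(\lambda)$ be the last level with $\lambda\le2^{-ks}$. A profile has cost at most $1$ exactly when $j_\lambda\le k(\lambda)$ for all its heights. Hence
\[
\varphi_n^p\le\int\sum_\lambda\lambda^pe^{-n\lambda^2V_{k(\lambda)}(x)}\,d\mu(x).
\]
If $\lambda\ge(2h_n(x))^s$, then $nV_k(x)\ge(2h_n(x))^{-2s}$. So the sum is $\lesssim h_n(x)^{sp}$.

Conversely, let $U_\lambda$ be the union of the balls $B(x,2^{-k-1})$ over the points with $h_n(x)^s\ge\lambda$. On $U_\lambda$ we have $tV_{k+1}\lesssim1$ and $V_{k+1}\lesssim|U_\lambda|$. The triples $(\lambda,k+1,|U_\lambda|)$ with $U_\lambda\neq\emptyset$ are therefore nearly hidden. They form a profile of cost $\lesssim1$ and size $\gtrsim\|h_n^s\|_p$.
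\end{proof}

\subsection{Ahlfors regular spaces}

These include the compact connected Riemannian manifolds without boundary. In this subsection and the next, $v_j\sim\delta^d$ with $\delta=2^{-j}$. We put
\[
p_2=\frac{r(2s+d)}d,\qquad\beta(y)=\frac{s-y/r+y/p}{2(s-y/r)+d}.
\]
By Lemma~\ref{lem:prof}(iii), a hidden triple of cost at most $1$ satisfies
\[
\lambda u^{1/r}\le\delta^s,\qquad\delta^d\lesssim u,\qquad n\lambda^2\delta^d\lesssim\Lambda:=\min(\log(e/u),\log n).
\]
Eliminating $\delta$, we obtain
\begin{equation}\label{eq:two}
\lambda u^{1/p}\lesssim(\Lambda/n)^{s/(2s+d)}u^{1/p-1/p_2},\qquad\lambda u^{1/p}\lesssim u^{s/d-1/r+1/p}.
\end{equation}
Among the triples of a profile with comparable $u$, the largest height dominates. Thus $\varphi_n$ is bounded by the $\ell^p$-norm, over $u\in\bD$, of the minimum of any such bounds.

Suppose $s\ge d/r$. With $\Lambda$ replaced by $\log n$, the two bounds in \eqref{eq:two} cross at $u=\delta_2^d$, where $\delta_2=\ell_n^{1/(2(s-d/r)+d)}$. Their common value there is $\ell_n^{\beta(d)}$. Also, the terms in $\omega_n$ are at most a constant times $\min(\delta^{s-d/r+d/p},\ell_n^{1/2}\delta^{d/p-d/2})$, and the single term with $\delta\sim\delta_2$ attains this bound. Hence
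\begin{equation}\label{eq:sparse}
\varphi_n\lesssim\ell_n^{\beta(d)}\ \text{ if $p>p_2$ or $p=\infty$},\qquad\omega_n\sim\ell_n^{\beta(d)}\ \text{ if $p>2$}.
\end{equation}

\begin{corollary}\label{cor:ahlfors}
If $M$ is Ahlfors regular, then $\hat f_n$ is minimax up to constants on every class $\cF$, and
\[
\psi_n\sim\varphi_n\sim\begin{cases}
n^{-s/(2s+d)},&p<p_2,\\
\ell_n^{s/(2s+d)}(\log n)^{(1-r/\tau)_+/p},&p=p_2<\infty,\\
\ell_n^{\beta(d)},&p>p_2\text{ and }s\ge d/r,\text{ or }p=\infty,\\
\ell_n^{sr/(dp)},&p>p_2\text{ and }s<d/r.
\end{cases}
\]
\end{corollary}

For finite $p$ and $s>d/r$, the bounds in \cite{CGKPP} are $\ell_n^{s/(2s+d)}\log n$ for $p\le p_2$, and $\ell_n^{\beta(d)}\log n$ for $p>p_2$.

\begin{proof}
Proposition~\ref{prop:compare}(iii) gives $\omega_n\lesssim\varphi_n$. The third case now follows from \eqref{eq:sparse}, since $p_2>2$ there. Note that a triple is nearly hidden if $u\gtrsim\delta^d$ and $u\le e^{-Ct\delta^d}$, with a suitable $C$.

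In the first case, sum the first bound in \eqref{eq:two}. The matching triple is $(\delta^s,j,1)$ with $n\delta^{2s+d}\sim1$.

In the fourth case, use that bound for $u\ge\ell_n^{sr/d}$, and use $\lambda\le1$ for smaller $u$. The matching triple has $\delta^d\sim\ell_n$, $u=\delta^{sr}$ and a small constant height.

In the second case $d(p-r)/2=sr$, so hidden triples satisfy
\[
\lambda^{p-r}\lesssim\min(1,\ell_n^{(p-r)/2}2^{jsr}).
\]
Put $e_j^r=2^{jsr}\sum_{j_\lambda=j}\lambda^ru_\lambda$. Then $\|(e_j)\|_{\ell^\tau}\le1$, and by H\"older's inequality
\[
\size(\Pi)^p\lesssim\sum_je_j^r\min(2^{-jsr},\ell_n^{(p-r)/2})\lesssim\ell_n^{(p-r)/2}(\log n)^{(1-r/\tau)_+}.
\]
This is the stated bound, because $(p-r)/(2p)=s/(2s+d)$.

For the converse, fix a small $\eta>0$ and consider the levels with $n^\eta\le2^jn^{-1/(2s+d)}\le n^{2\eta}$. If $\tau>r$, use those in an arithmetic progression with a large constant step, and put $e_j=(\log n)^{-1/\tau}$. If $\tau\le r$, use one of them, with $e_j=1$. Take
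\[
\lambda_j\sim\epsilon(\ell_n2^{jd})^{1/2},\qquad u_j=(e_j2^{-js}/\lambda_j)^r.
\]
For large $n$ the heights are distinct and at most $1$, and $2^{-jd}\le u_j\le n^{-\eta rs}$. So the triples are nearly hidden if $\epsilon$ is small. The profile has cost $\lesssim1$ and the required size.
\end{proof}

\subsection{Weighted ball and interval}

Let $M$ be the closed unit ball of $\mathbb R^D$, $D\ge1$, and put $\sigma(x)=(1-\|x\|^2)^{1/2}$. For $\gamma>0$ let $d\mu=w\,dx$ with $w$ proportional to $\sigma^{2\gamma-1}$, and let
\[
\rho(x,y)=\arccos(\langle x,y\rangle+\sigma(x)\sigma(y)),\qquad L=-w^{-1}\operatorname{div}\big(w(I-xx^{\mathsf T})\nabla\big).
\]
For $D=1$ this is the Jacobi setting with equal parameters $\gamma-1/2$. Conditions {\bf C1} and {\bf C2} hold with $d=D+2\gamma$, by \cite{KPX} and \cite[\S6]{CGKPP}. With $\nu=1+2\gamma$ we have
\begin{equation}\label{eq:ballvol}
V_j(x)\sim\delta^D(\sigma(x)+\delta)^{2\gamma},\qquad|\{\sigma\le y\}|\sim y^\nu\quad(0<y\le1).
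\end{equation}
Put $p_1=(2s+D)/(D/r+2\gamma s/\nu)$. If $s>d/r$, then $p_1<p_2$, and for $D=1$ also $p_1>2$.

\begin{corollary}\label{cor:ball}
Let $s>d/r$.

\emph{(i)} If $D\ge2$, then
\[
\psi_n\sim\varphi_n\sim\begin{cases}
n^{-s/(2s+D)},&p<p_1,\\
n^{-\beta(\nu)},&p_1<p<p_2,\\
\ell_n^{\beta(d)},&p>p_2\text{ or }p=\infty.
\end{cases}
\]

\emph{(ii)} If $D=1$ and $p<p_1$, then $\psi_n\sim\varphi_n\sim n^{-s/(2s+1)}$. If $D=1$ and $p>p_1$, then
\[
\varphi_n\sim n^{-\beta(d)},\qquad\psi_n\sim\ell_n^{\beta(d)}.
\]
\end{corollary}

\begin{proof}
Let $0<\eta\le2\gamma/\nu$ and $y=t\delta^d$. By \eqref{eq:ballvol},
\[
W_j(t,1)\le e^{-cy}\int e^{-cy(\sigma/\delta)^{2\gamma}}d\mu\lesssim e^{-cy}\delta^\nu y^{-\nu/(2\gamma)}\lesssim\delta^\nu y^{-1/\eta}.
\]
So a hidden triple satisfies $n\lambda^2\delta^{d-\nu\eta}u^\eta\lesssim1$. Put $\delta_1=n^{-1/(2(s-\nu/r)+d)}$ and $u_1=\delta_1^\nu$. Eliminating $\delta$ by means of $\lambda u^{1/r}\le\delta^s$, we get
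\begin{equation}\label{eq:layer}
\lambda u^{1/p}\lesssim n^{-\beta(\nu)}(u/u_1)^{\alpha(\eta)},\qquad\alpha(\eta)=\frac1p-\frac{(d-\nu\eta)/r+s\eta}{2s+d-\nu\eta}.
\end{equation}
As $\eta\to0$, $\alpha(\eta)\to1/p-1/p_2$. For $\eta=2\gamma/\nu$ the bound equals $n^{-s/(2s+D)}u^{1/p-1/p_1}$.

This last bound gives the upper estimate for $p<p_1$. For $p>p_1$ we use it when $u\ge u_1$. When $u\le u_1$, we use \eqref{eq:layer} with small $\eta$ if $D\ge2$ and $p<p_2$. If $D=1$, then $\nu=d$, and we use instead the second bound in \eqref{eq:two}, which equals $n^{-\beta(d)}$ at $u_1$. In both cases $\varphi_n\lesssim n^{-\beta(\nu)}$.

There are two matching triples. The first is $(\delta^s,j,1)$ with $n\delta^{2s+D}\sim1$. The second is $(\delta_1^{s-\nu/r},j,u_1)$ with $\delta\sim\delta_1$. It is nearly hidden because $tV_j\lesssim1$ and $V_j\lesssim u_1$ on the layer $\{\sigma\le\delta_1\}$.

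If $D\ge2$, then $V_j\sim v_j$ on the set $\{\sigma\le\delta\}$, whose measure is $\sim v_j^{\nu/d}$ with $\nu<d$. So Proposition~\ref{prop:compare}(iii) gives $\omega_n\lesssim\varphi_n$, and \eqref{eq:sparse} completes (i). If $D=1$, the assertions about $\psi_n$ follow from \eqref{eq:sparse} and Proposition~\ref{prop:compare}(ii), since $\beta(d)>s/(2s+1)$ for $p<p_1$.
\end{proof}

\begin{remark}
Take the normalized Lebesgue measure on $[-1,1]$, so that $d=2$, and let $r=p<\infty$ and $s>2/p$. The bound in \cite{CGKPP} is $n^{-s/(2s+2)}$. The minimax rate is $n^{-s/(2s+1)}$ for $p<4$, and $n^{-s/(2s+2-4/p)}$ for $p>4$. In the second range the best adaptive rate is $\ell_n^{s/(2s+2-4/p)}$. The theorems also apply at the critical exponents omitted from Corollary~\ref{cor:ball}, but we have not evaluated $\varphi_n$ there.
\end{remark}

\section{Appendix}\label{sec:appendix}

\subsection{Connectedness of $M$}\label{app:conn}

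Suppose $M$ is the disjoint union of two nonempty compact sets $M_1,M_2$, and let $h=\ONE_{M_1}$. By the Markov property and the Gaussian bound,
\[
\langle h-e^{-\sigma L}h,h\rangle=\int_{M_1}\int_{M_2}p_\sigma\,d\mu\,d\mu=o(\sigma)\qquad(\sigma\to0).
\]
The spectral measure of $h$ is therefore concentrated at $0$, so $e^{-\sigma L}h=h$ for all $\sigma$. As $\sigma\to\infty$, the H\"older bound shows that $h$ is constant almost everywhere. This is impossible, since both sets are open and thus have positive measure. \qed

\subsection{Proof of Lemma~\ref{lem:bumps}}

By reverse doubling, choose $\eta_0<1/4$ with $|B(\xi,2\eta_0\delta)|\le\frac12|B(\xi,\delta/2)|$ for all $\delta\le1$. Let $\vartheta$ be a real even Schwartz function with $\vartheta(0)=1$ and Fourier transform supported in $[-1,1]$. Put $S_j=\vartheta(\epsilon_02^{-j}\sqrt L)$. This operator is self-adjoint, and $S_j1=1$.

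The Gaussian bound implies finite propagation speed: $\cos(y\sqrt L)$ enlarges supports by a distance of at most $C|y|$ \cite[\S2]{KP}. By Fourier inversion, $S_j$ enlarges supports by less than $\eta_02^{-j}$ if $\epsilon_0$ is a small constant.

Apply \eqref{eq:calc} to the multiplier of $\Delta_iS_j$. For $i>j$ it vanishes near the origin, so the rapid decay of $\vartheta$ can be used. We obtain
\begin{equation}\label{eq:almost}
\|\Delta_iS_j\|_{L^q\to L^q}\lesssim\min(1,2^{-(s+1)(i-j)}),\qquad1\le q\le\infty.
\end{equation}
In the same way $K_jS_j$ is uniformly bounded on $L^\infty$, and hence so is $S_j=K_jS_j+\sum_{i>j}\Delta_iS_j$.

With $\delta=2^{-j}$, define
\[
h_{j\xi}=\ONE_{B(\xi,2\eta_0\delta)}-\frac{|B(\xi,2\eta_0\delta)|}{|B(\xi,\delta/2)|}\ONE_{B(\xi,\delta/2)},\qquad\phi_{j\xi}=S_jh_{j\xi}.
\]
Then $\phi_{j\xi}$ is bounded, has mean zero and vanishes outside $B(\xi,\delta)$. On $B(\xi,2\eta_0\delta)$ the function $h_{j\xi}$ equals a constant that is at least $1/2$. So $\phi_{j\xi}$ equals the same constant on $B(\xi,\eta_0\delta)$.

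Write $g_\lambda=S_{j_\lambda}h_\lambda$. Then $|h_\lambda|+|g_\lambda|\lesssim\ONE_{U_\lambda}$, where $|U_\lambda|\le4u_\lambda$. For any set of heights, $\sum\lambda\ONE_{U_\lambda}\le2\max\lambda\ONE_{U_\lambda}$. This gives the bounds for $\|g\|_\infty$ and $\|g\|_2$. It also shows that $H_j=\sum_{j_\lambda=j}\lambda h_\lambda$ satisfies $\|(2^{js}\|H_j\|_r)\|_{\ell^\tau}\lesssim\cost(\Pi)$. Finally, $g=\sum_jS_jH_j$, so \eqref{eq:almost} gives
\[
2^{is}\|\Delta_ig\|_r\lesssim\sum_j2^{-(s\wedge1)|i-j|}\,2^{js}\|H_j\|_r.
\]
Taking $\ell^\tau$-norms completes the proof. \qed

\subsection{Proof of Lemma~\ref{lem:noise}}

The part of $E$ where $tV_j\le1$ has measure at most $eu<3u$. Let $E_1$ be the rest of $E$. By \eqref{eq:kernel}, $K_j(x,X_1)$ is bounded by $C_0/V_j(x)$ and has variance at most $AC_0^2/V_j(x)$. Since $\lambda\le1$, Bernstein's inequality gives, for some $c\le1$,
\[
\bP(|z_j(x)|>y\lambda)\le2e^{-ctV_j(x)y},\qquad y\ge1.
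\]
Integrating in $y$, we get $\bE(|z_j(x)|-\lambda/c)_+\le(2\lambda/c)e^{-tV_j(x)}$ for $x\in E_1$. Put
\[
Y=\sup\Big\{\int hz_j\,d\mu:\ |h|\le\ONE_{E_1},\ \|h\|_1\le u\Big\}.
\]
Then $Y\le\lambda u/c+\int_{E_1}(|z_j|-\lambda/c)_+\,d\mu$, so $\bE Y\le3\lambda u/c$.

By symmetry of the kernel, $\int hz_j\,d\mu$ is the centered empirical mean of $K_jh(X_i)$. These variables are bounded by $C_0$ and have variance at most $AC_0^2u$. The supremum may be restricted to a countable $L^1$-dense family. Talagrand's inequality, in the form given by Bousquet \cite{Bo}, states that the supremum $Y$ of centered empirical means over a countable class, with uniform bound $b$ and variances at most $v$, satisfies
\[
\bP\big(Y>2\bE Y+\sqrt{2vy/n}+Cby/n\big)\le e^{-y},\qquad y>0.
\]
Take $y=\theta tu$. For a suitable $\kappa$, we obtain $Y\le\kappa\theta\lambda u$ with probability at least $1-e^{-\theta tu}$. On this event the set $S=\{x\in E_1:|z_j(x)|>\kappa\theta\lambda\}$ has measure at most $u$. Otherwise $h=u|S|^{-1}\ONE_S\operatorname{sign}z_j$ would give $Y>\kappa\theta\lambda u$. \qed

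\end{document}
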